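\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}

\title{Superpolylogarithmic Query Savings for $3$-Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $3$-matroid intersection problem ($3$-MI) we are given three matroids on $n$ elements and must decide whether some set is a basis of all of them. Doron-Arad, Kulik and Shachnai proved that $2^{n-O(\sqrt n\log n)}$ independence queries are necessary, gave an algorithm of cost $2^{n-\Omega(\log^2 n)}$, and asked which of the two bounds can be improved.

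We show that $3$-MI on arbitrary matroids can be solved by a randomized algorithm that makes
\[
2^{\,n-2^{\Omega(\sqrt{\log n})}}
\]
queries. Thus the known algorithm is not query-optimal, and no query lower bound of the form $2^{n-\operatorname{polylog}(n)}$ holds. The algorithm first learns the large hyperplanes of the matroids and then runs a local search from the sets that remain. Our main technical result is that this search has few local optima. Its proof combines an Erd\H{o}s--Hajnal type recursion on exchange graphs with a variance argument for greedy bases. The improvement concerns the number of queries and does not extend to the running time.
\end{abstract}

\section{Introduction}

A \emph{matroid} is a finite ground set with a nonempty family of \emph{independent} subsets. The family is closed under taking subsets, and the smaller of two independent sets can always be enlarged by an element of the larger one. The maximal independent sets are the \emph{bases}, and their common size is the \emph{rank}. A common basis of two matroids can be found in polynomial time \cite{Edm70}. With a third matroid the problem becomes NP-hard, since it includes $3$-dimensional matching and directed Hamiltonian path.

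\begin{center}
\begin{tabular}{lp{4.6in}}
\toprule
\multicolumn{2}{c}{$3$-matroid intersection ($3$-MI)}\\
\midrule
\textbf{Instance} & Matroids $M_1,M_2,M_3$ on a set $E$, given by independence oracles.\\
\textbf{Objective} & Determine whether some subset of $E$ is a basis of all three.\\
\bottomrule
\end{tabular}
\end{center}

Exhaustive search costs about $2^n$, where $n=|E|$. We say that an algorithm of cost $2^{n-s(n)}$ has \emph{savings} $s(n)$. Doron-Arad, Kulik and Shachnai \cite{DKS24} showed that the savings cannot exceed $5\sqrt n\log n$ when $n$ is a square, even if only queries are counted. They also obtained savings $\Omega(\log^2 n)$. To do so they extended monotone local search \cite{FGLS19} and applied it to the algorithm of Huang and Ward \cite{HW23}, which takes time $2^{O(k^2)}\poly(n)$ on matroids of rank $k$.

The two bounds on the savings are exponentially far apart, and narrowing the gap is the first open problem of \cite{DKS24}. To our knowledge, savings beyond $O(\log^2n)$ were not known for general matroids even with unlimited computation between queries. It was therefore possible that a better hard instance would match the algorithm.

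\begin{center}
\fbox{\parbox{0.85\textwidth}{\textbf{Question 1:} \emph{Does $3$-matroid intersection require $2^{n-\operatorname{polylog}(n)}$ queries?}}}
\end{center}

\subsection{Our Results}

We answer Question 1 in the negative. Table~\ref{tab} compares the bounds.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for $3$-MI that makes at most $2^{\,n-2^{\Omega(\sqrt{\log n})}}$ queries on every instance with $n$ elements. If a common basis exists, the algorithm returns one with probability at least $1/2$. Otherwise it answers ``no''.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Savings & Resource\\
\midrule
Lower bound \cite{DKS24} & at most $5\sqrt n\log n$ & queries\\
Algorithm \cite{DKS24,HW23} & $\Omega(\log^2 n)$ & time and queries\\
Theorem~\ref{thm:main} & $2^{\Omega(\sqrt{\log n})}$ & queries\\
\bottomrule
\end{tabular}
\caption{Bounds for $3$-MI on general matroids.}\label{tab}
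\end{table}

The theorem makes no assumption on any of the three matroids, and it is stated in the model of the lower bound in \cite{DKS24}. It does not close the gap, since our savings are $n^{o(1)}$. It also gives no faster algorithm, since one of our steps inspects every candidate set, although without querying it.

\subsection{Related Work}

Larger savings are known when the matroids are restricted. If all of them are represented over one field, the algorithm of Eiben, Koana and Wahlstr\"om \cite{EKW24} together with \cite{FGLS19} gives savings $\Omega(n)$. Huang, Kakimura, Kobayashi and Terao \cite{HKKT26} obtain kernels of size polynomial in the rank when one matroid is arbitrary and the others are simple partition, graphic, cographic or transversal matroids. By \cite{DKS24}, such kernels give savings $n^{\Omega(1)}$. For general matroids the kernel of \cite{HW23} has size exponential in the rank, which is the source of the term $\log^2n$.

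\subsection{Our Techniques}

A non-basis that lies in a large hyperplane is cheap to eliminate, because sampling finds the hyperplane. The same holds for a non-basis that contains a small circuit. Describing non-bases through flats in this way goes back to work on counting matroids \cite{BPP15}. We call the sets that survive both tests \emph{free}. From a free set we exchange up to three elements at a time so as to raise its ranks. The search ends at a common basis or at a \emph{stuck} set. If stuck sets are rare, then either there are few free sets, or one of the first searches succeeds.

We count stuck sets by showing that in each of them some $T$ or more elements can be recovered from the others with little advice. The main case is a set $B$ that is a basis of $M_1$ and $M_2$ and is dependent in $M_3$. Almost every single exchange raises the rank of $B$ in $M_3$, so the exchange graphs of $B$ in $M_1$ and $M_2$ are essentially disjoint. Under this condition, a $T\times T$ triangular pattern in either graph identifies $T$ elements of $B$.

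We search for such a pattern by a recursion modeled on that of Erd\H{o}s and Hajnal \cite{EH89}. Each of its $O(\log T)$ levels shrinks the set of available elements by a factor $\poly(T)$. This is why $\log T$ is of order $\sqrt{\log n}$.

The recursion can fail when there are many double exchanges that are valid in both $M_1$ and $M_2$. Since $B$ is stuck, $M_3$ must reject all of them. This does happen: for three binary matroids, the determinants of the third can be the sums of the determinants of the other two. We show that the entering elements then fall into few parallel classes in certain rank-two minors of $M_3$. Either two of these classes span many common elements of $B$, which identifies those elements, or the classes almost separate the matroid. In the latter case a random greedy basis has a nearly fixed number of elements in each class. A variance bound then shows that the entering elements have a short description, and this again makes $B$ predictable.

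\paragraph{Organization}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:alg} presents the algorithm and derives Theorem~\ref{thm:main} from a bound on the number of stuck sets. That bound is proved in Sections~\ref{sec:comp}--\ref{sec:one}. Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation}
Logarithms are to base $2$. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and $A\setminus\{e\}$. A \emph{$k$-set} is a subset of $E$ of size $k$.

\paragraph{Matroids}
We use standard terminology \cite{Oxl11}. The rank function and closure operator of $M_j$ are $r_j$ and $\cl_j$. Each can be evaluated with $O(n)$ queries. If $M_j$ has rank $k$, the \emph{corank} of a $k$-set $B$ in $M_j$ is $k-r_j(B)$.

The dual of a matroid on $E$ with rank function $r$ has rank function $|X|-r(E)+r(E\setminus X)$, and its hyperplanes are the complements of the circuits. The \emph{local connectivity} of two sets is $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. By submodularity it is nondecreasing in both arguments.

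\begin{fact}\label{fact:basis}
Let $B$ be a basis of a matroid.
\begin{enumerate}
\item[(a)] For $X,X'\subseteq B$ we have $\cl(X)\cap\cl(X')=\cl(X\cap X')$. For $p\in B$ and $f\notin B$, the set $B-p+f$ is a basis if and only if $f\notin\cl(B-p)$.
\item[(b)] \textup{\cite[Theorem 39.13]{Sch03}} Let $I\subseteq B$ and $J\subseteq E\setminus B$. Join $p\in I$ to $f\in J$ if $B-p+f$ is a basis. If this bipartite graph has exactly one perfect matching, then $(B\setminus I)\cup J$ is a basis.
\end{enumerate}
\end{fact}

\paragraph{Variance}
The first inequality below is Bessel's inequality for the Fourier coefficients of degree one (see \cite{OD14}).

\begin{fact}\label{fact:var}
Let $\Phi$ be a real function on the subsets of a finite set $I$, and let $J\subseteq I$ be uniformly random. Then
\[
\sum_{f\in I}\big(\mathbb E[\Phi(J+f)-\Phi(J-f)]\big)^2\le 4\operatorname{Var}\Phi(J)\le(\max\Phi-\min\Phi)^2 .
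\]
\end{fact}

\section{The Algorithm}\label{sec:alg}

We first treat instances of small rank. Throughout the paper $D$ is an integer larger than a sufficiently large absolute constant, and
\[
T=2^D,\qquad h=\lfloor\sqrt T\rfloor,\qquad k=2^{70D^2}.
\]
A \emph{$D$-instance} consists of three matroids of rank $k$ on $n$ elements, where $k^{30}\le n\le k^{31}$. Note that $\log n=O(D^2)$ is smaller than any fixed positive power of $T$.

\begin{definition}
A hyperplane of $M_j$ is \emph{heavy} if it has at least $2^h$ bases. A $k$-set $B$ is \emph{free} if, for each $j\in\{1,2,3\}$, every $(k-h)$-subset of $B$ is independent in $M_j$ and no heavy hyperplane of $M_j$ contains $B$.
\end{definition}

Every common basis is free. A free set has corank at most $h$ in each matroid, and each of its circuits has more than $k-h$ elements.

\begin{definition}
A \emph{move} from a $k$-set $B$ replaces $i\in\{1,2,3\}$ of its elements by $i$ new ones, so that the resulting set $B'$ satisfies
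\[
r_j(B')=\min\{k,\;r_j(B)+i\}\qquad\text{for } j=1,2,3.
\]
A free set is \emph{stuck} if it is not a common basis and admits no move.
\end{definition}

\begin{lemma}\label{lem:move}
A move from a free set leads to a free set.
\end{lemma}

\begin{proof}
Let $B'=(B\setminus I)\cup J$ and fix $j$. If $B'$ is a basis of $M_j$, both conditions hold for $M_j$. Otherwise $r_j(B')=r_j(B)+|J|$. Then $B\setminus I$ spans $B$, and each element of $J$ is a coloop of $M_j|B'$. Hence every hyperplane containing $B'$ contains $B$, and every circuit in $B'$ lies in $B$.
\end{proof}

The next theorem is our main technical result. Its proof occupies Sections~\ref{sec:comp}--\ref{sec:one}.

\begin{theorem}\label{thm:stuck}
A $D$-instance has at most $2^{-T}\binom nk$ stuck sets.
\end{theorem}

\paragraph{Algorithm 1} The input is a $D$-instance.
\begin{enumerate}
\item Query every $(k-h)$-set in each matroid.
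\item Draw $\lceil (n+3)2^{-h}\binom n{k-1}\rceil$ independent uniformly random $(k-1)$-sets. Compute the closure of each of them in every matroid in which it is independent.
\item Let $\mathcal C$ be the family of $k$-sets that contain no dependent set found in Step 1 and lie in no hyperplane found in Step 2.
\item Choose $\min\{|\mathcal C|,\lfloor 2^{-h}\binom nk\rfloor+1\}$ members of $\mathcal C$. From each of them, make moves until a common basis is reached, no move exists, or $h$ moves have been made.
\item Return a common basis if one was reached, and ``no'' otherwise.
\end{enumerate}

\begin{lemma}\label{lem:alg}
Algorithm 1 makes at most $2^{-h}\binom nk n^{O(1)}$ queries. If a common basis exists, it returns one with probability at least $3/4$.
\end{lemma}

\begin{proof}
We have $\binom n{k-h}\le(2k/n)^h\binom nk$. Step 3 makes no queries, and each search in Step 4 makes $n^{O(1)}$. This gives the query bound.

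Step 2 misses a given heavy hyperplane with probability at most $e^{-(n+3)}$, and there are at most $3\cdot2^n$ hyperplanes. So with probability at least $3/4$ it finds all heavy hyperplanes, and we assume that it does. Then every member of $\mathcal C$ is free. Every common basis belongs to $\mathcal C$, so we are done if Step 4 chooses all of $\mathcal C$.

Otherwise Step 4 chooses more than $2^{-h}\binom nk$ sets. A move lowers every positive corank. By Lemma~\ref{lem:move}, each search therefore ends at a common basis or at a stuck set, after replacing at most $3h$ elements. A given stuck set can be reached from at most $n^{6h}$ starting sets. By Theorem~\ref{thm:stuck}, at most $n^{6h}2^{-T}\binom nk\le2^{-h}\binom nk$ searches fail. Hence some search succeeds.
\end{proof}

We pass to general instances by the sampling step of monotone local search \cite{FGLS19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
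In this proof $N$ denotes the number of elements. We may assume that $N$ is large and that the three matroids have the same rank $K$. If $K\notin[N/3,2N/3]$, exhaustive search makes $O(2^{0.92N})$ queries.

Otherwise let $D$ be the largest integer for which $k^{30}\le N/3$. Then $D=\Theta(\sqrt{\log N})$, and $n=N-K+k$ satisfies $k^{30}\le n\le k^{31}$. Draw $\lceil2\binom N{K-k}/\binom Kk\rceil$ independent uniformly random sets of size $K-k$. For each set $Q$ that is independent in all three matroids, run Algorithm 1 on the $D$-instance $(M_1/Q,M_2/Q,M_3/Q)$. If it returns a set $B$, return $Q\cup B$.

A fixed common basis contains one of the sets $Q$ with probability at least $1-e^{-2}$. So the success probability is at least $\frac34(1-e^{-2})>\frac12$. Since $\binom N{K-k}\binom nk=\binom NK\binom Kk$, the number of queries is at most $\binom NK2^{-h}N^{O(1)}$. Finally, $h=2^{\Omega(\sqrt{\log N})}$.
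\end{proof}

\section{Compressible Sets}\label{sec:comp}

From now on we fix a $D$-instance. This section develops the tools for counting stuck sets. None of them is used by the algorithm.

Call a subset of $E$ \emph{simple} if it is the intersection of at most $2k$ sets, each of which is a flat, or the complement of a flat, of one of the three matroids. We fix two $\varepsilon$-nets \cite{HW87} for these sets.

\begin{lemma}\label{lem:net}
There are sets $S_1\subseteq S_2\subseteq E$ with $|S_1|\le k^6$ and $|S_2|\le2k^{23}$ such that every simple set disjoint from $S_1$ has at most $n/k^3$ elements, and every simple set disjoint from $S_2$ has at most $n/k^{20}$ elements.
\end{lemma}

\begin{proof}
Each matroid has at most $(n+1)^k$ flats, so there are fewer than $e^{k^3}$ simple sets. A sequence of $k^3/\varepsilon$ random elements misses a given set of size at least $\varepsilon n$ with probability at most $e^{-k^3}$. Hence some sequence meets all simple sets of that size. Apply this with $\varepsilon=k^{-3}$ and $\varepsilon=k^{-20}$, and add the first net to the second.
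\end{proof}

A \emph{decoder} is a deterministic procedure that knows the three matroids and the two nets completely. The proofs below describe a bounded number of decoders. Their definitions do not depend on the set being decoded.

\begin{definition}
A $k$-set $B$ is \emph{compressible} if there is $X\subseteq B$ with $|X|\ge T$ such that one of these decoders outputs $X$ when given $B\setminus X$ and at most $|X|(\log n-\frac32\log k)$ bits of advice.
\end{definition}

In particular, the advice may consist of one choice among $n/k^2$ options for each element of $X$, together with $O(|X|)$ further bits.

\begin{lemma}\label{lem:count}
At most $2^{-T}\binom nk$ sets are compressible.
\end{lemma}

\begin{proof}
For $|X|=t$ there are $\binom n{k-t}\le(2k/n)^t\binom nk$ choices of $B\setminus X$, and $O((n/k^{3/2})^t)$ choices of the decoder and the advice. The product is $O((2/\sqrt k)^t)\binom nk$. Sum over $t\ge T$.
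\end{proof}

It therefore suffices to prove that every stuck set is compressible. The next two lemmas give two ways of locating elements.

\begin{lemma}\label{lem:excl}
Let $Z\subseteq B$ with $|Z|\ge T$. Suppose that a decoder, given $B\setminus Z$ and $|Z|$ bits, computes a set $U$ of size at most $n/k^2$ that contains all but at most $|Z|/\log n$ elements of $Z$. Then $B$ is compressible.
\end{lemma}

\begin{proof}
Name each element of $Z\cap U$ by its position in $U$. Name the other elements of $Z$ directly, using $O(|Z|)$ bits in total.
\end{proof}

\begin{lemma}\label{lem:list}
Given $U\subseteq E$, an index $j$ and an integer $s$, one can compute a list of at most $sk$ elements with the following property. The list contains every $p\in U$ for which some flat $H$ of $M_j$ satisfies $p\notin H$ and $|U\setminus H|\le s$.
\end{lemma}

\begin{proof}
For $i=1,\dots,s$, let $I_i$ be a maximal $M_j$-independent subset of $U\setminus(I_1\cup\dots\cup I_{i-1})$. The list is the union of these sets. If $p$ is not on it, then each $I_i$ spans $p$ and so has an element outside $H$. Counting $p$ as well, we get $|U\setminus H|>s$.
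\end{proof}

The last lemma says that the hyperplanes through a free set are small, apart from a flat of low rank.

\begin{lemma}\label{lem:light}
Let $B$ be free, and let $A\supseteq B$ satisfy $r_j(A)<k$. Then $M_j$ has a flat $F$ of rank less than $h$ with $|\cl_j(A)\setminus F|<2k$. Moreover, $|B\cap F|<h$.
\end{lemma}

\begin{proof}
Let $H\supseteq A$ be a hyperplane of $M_j$. Suppose that every flat of rank less than $h$ misses at least $2k$ elements of $H$. Then $H$ contains at least $(2k)^h$ independent sequences of length $h$. Each extends to a basis of $H$, and each basis contains at most $k^h$ of them. So $H$ is heavy, which is impossible as $B\subseteq H$. The last statement holds because any $h$ elements of $B$ are independent.
\end{proof}

Such a flat $F$ can be described with $O(h\log n)$ bits, which is far less than $T$.

\section{Staircases and Splits}\label{sec:stair}

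For the rest of the proof, let $B$ be a stuck set that is not compressible. We will reach a contradiction.

\begin{lemma}
The set $B$ is dependent in exactly one of the three matroids.
\end{lemma}

\begin{proof}
Suppose that $B$ is dependent in $M_2$ and $M_3$, and possibly in $M_1$. For each $j$ such that $B$ is dependent in $M_j$, let $F_j$ be the flat given by Lemma~\ref{lem:light} for $A=B$. Let $Z$ consist of the elements of $B$ that, for each such $j$, lie in a circuit of $M_j|B$ and not in $F_j$. Then $|Z|\ge k-6h$.

Let $f$ be an element that lies outside $\cl_j(B)$ for each such $j$. For $p\in Z$, replacing $p$ by $f$ raises the rank of $B$ in all of these matroids. It is not a move, so $B$ is a basis of $M_1$ and $f\in\cl_1(B-p)$. By Fact~\ref{fact:basis}(a), $f\in\cl_1(B\setminus Z)$.

Let $U$ be the complement of the union of the flats $F_j$. If $B$ is a basis of $M_1$, remove $\cl_1(B\setminus Z)$ from $U$ as well. Then $Z\subseteq U$ and $|U|<6k$. By Lemma~\ref{lem:excl}, $B$ is compressible.
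\end{proof}

\subsection{Rows and Columns}

By symmetry, assume that $B$ is a basis of $M_1$ and $M_2$ and has corank $c\ge1$ in $M_3$. Fix a flat $F$ of $M_3$, of rank less than $h$, such that
\begin{equation}\label{eq:F}
|\cl_3(B)\setminus F|<2k .
\end{equation}
Every advice string below includes a description of $F$.

Consider the elements of $B\setminus F$ that lie in a circuit of $M_3|B$. If $c=1$, let $R$ be the set of all of them. If $c\ge2$, let $R$ contain just one of them from each parallel class of the dual of $M_3|B$ in which they occur. Such a class lies in a hyperplane of the dual. It is therefore disjoint from a circuit of $M_3|B$ and has fewer than $h$ elements. In both cases $|R|\ge k/(2h)$. For distinct $p,x\in R$ we have
\begin{equation}\label{eq:rows}
r_3(B-p)=r_3(B),\qquad r_3(B-p-x)=\min\{k-2,\;r_3(B)\}.
\end{equation}

We call the elements of $R$ \emph{rows} and the elements of $E\setminus\cl_3(B)$ \emph{columns}. For a column $f$ and $j\in\{1,2\}$, let
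\[
\Gamma_j(f)=\{p\in R: B-p+f\text{ is a basis of }M_j\}.
\]

\begin{definition}
Let $Z$ be a nonempty set of rows. A column $f$ is \emph{live on $Z$} if both $\Gamma_1(f)$ and $\Gamma_2(f)$ meet $Z$. Two columns $f,g$ \emph{agree on $Z$} if $g\in\cl_3((B\setminus Z)+f)$.
\end{definition}

By Fact~\ref{fact:basis}(a), $f$ is live on $Z$ if and only if it lies in neither $\cl_1(B\setminus Z)$ nor $\cl_2(B\setminus Z)$. No column is a loop of $M_3/(B\setminus Z)$, so agreeing on $Z$ means being equal or parallel in this matroid. It is thus an equivalence relation on columns. Columns that agree on $Z$ agree on every nonempty subset of $Z$.

\begin{lemma}\label{lem:cross}
Let $f$ and $g$ be columns.
\begin{enumerate}
\item[(a)] The sets $\Gamma_1(f)$ and $\Gamma_2(f)$ are disjoint.
\item[(b)] If $p\in\Gamma_1(f)\cap\Gamma_2(g)$ and $x\in\Gamma_2(f)\cap\Gamma_1(g)$, then $f$ and $g$ agree on $\{p,x\}$.
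\end{enumerate}
\end{lemma}

\begin{proof}
If $p\in\Gamma_1(f)\cap\Gamma_2(f)$, then by \eqref{eq:rows} replacing $p$ by $f$ is a move. This proves (a).

For (b), part (a) and Fact~\ref{fact:basis}(b) show that $B-p-x+f+g$ is a basis of $M_1$ and of $M_2$. This exchange is not a move, so its rank in $M_3$ is less than $\min\{k,r_3(B)+2\}$. By \eqref{eq:rows}, $B-p-x+f$ already has rank $\min\{k,r_3(B)+2\}-1$. Hence it spans $g$.
\end{proof}

\begin{definition}
A \emph{staircase of color $j\in\{1,2\}$} and length $t$ is a sequence $(p_1,f_1),\dots,(p_t,f_t)$ of rows $p_a$ and columns $f_a\in S_2$ such that $p_a\in\Gamma_j(f_a)$, and $p_b\notin\Gamma_j(f_a)$ whenever $b>a$.
\end{definition}

\begin{lemma}\label{lem:stair}
There is no staircase of length $T$.
\end{lemma}

\begin{proof}
Suppose there is one, say of color $1$. Its rows are distinct. Put $X=\{p_1,\dots,p_T\}$, and for $0\le a\le T$ put $K_a=\cl_1((B\setminus X)\cup\{f_1,\dots,f_a\})$.

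The column $f_a$ lies in $\cl_1(B\setminus\{p_{a+1},\dots,p_T\})$ but not in $\cl_1(B-p_a)$. By induction on $a$, it follows that $K_a=\cl_1((B\setminus X)\cup\{p_1,\dots,p_a\})$. Fact~\ref{fact:basis}(a) then gives $K_a\cap\cl_1(B-p_a)=K_{a-1}$.

Let $U_a=K_a\setminus(K_{a-1}\cup F)$, which contains $p_a$. Every column $u\in U_a$ has $p_a\in\Gamma_1(u)$. By Lemma~\ref{lem:cross}(a), it lies in $\cl_2(B-p_a)$. By \eqref{eq:F}, fewer than $2k$ elements of $U_a$ are not columns. Lemma~\ref{lem:list} therefore places $p_a$ on a list of size $2k^2$ that is computed from $U_a$.

The advice gives, for each $a$, the column $f_a$ and the position of $p_a$ on its list. There are at most $2k^2|S_2|\le n/k^2$ options for each $a$, so $B$ is compressible.
\end{proof}

\subsection{The Recursion}

Put
\[
\eta=\frac1{2T^2},\qquad \Delta=\eta^{-16D}=2^{32D^2+16D}.
\]
Our choice of $k$ ensures that $|R|/(2\Delta^2)\ge T^{30}$. A column $f$ is \emph{$j$-dense} on a set of rows $Y$ if $|\Gamma_j(f)\cap Y|>\eta|Y|$.

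\begin{definition}
A \emph{split} of a set of rows $Z$ consists of a \emph{core} $W\subseteq Z$ and two \emph{tests} $(Y_1,j_1)$ and $(Y_2,j_2)$, where $Y_i\subseteq Z$ and $j_i\in\{1,2\}$. Each of $W,Y_1,Y_2$ must have size at least $\eta^3|Z|$. A column \emph{passes} the split if it is $j_i$-dense on $Y_i$ for both $i$.
\end{definition}

The \emph{trivial split} of $Z$ has core $Z$ and tests $(Z,1)$ and $(Z,2)$. We will design splits so that a column that passes is highly structured on the core. The next lemma shows that we may then confine attention to such columns.

\begin{lemma}\label{lem:rec}
Let $S\in\{S_1,S_2\}$, and let $Z_0$ be a nonempty set of rows. Suppose that a split has been chosen for every $Z\subseteq Z_0$ with $|Z|\ge|Z_0|/\Delta$. Then there are a set $Z^*\subseteq Z_0$ with $|Z^*|\ge|Z_0|/\Delta$, and at most $4D$ of the chosen splits, such that
\begin{enumerate}
\item[(a)] the core of each of these splits contains $Z^*$, and
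\item[(b)] every column of $S$ that is live on $Z^*$ passes at least one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. A \emph{chain in $Z$} is a sequence of triples $(f,p^1,p^2)$, with $f\in S$ a column and $p^j\in\Gamma_j(f)\cap Z$, together with a coloring of its pairs of terms by $1$ and $2$. We require two properties.
\begin{itemize}
\item If a pair has color $j$, then the row $p^j$ of its later term is not in $\Gamma_j(f)$, where $f$ is the column of its earlier term.
\item Every subsequence of $s$ terms contains monochromatic subsequences of colors $1$ and $2$ whose lengths have product at least $s$.
\end{itemize}
A subsequence of a chain is again a chain.

\begin{claim}
Let $0\le d\le4D$, and let $Z\subseteq Z_0$ satisfy $|Z|\ge\eta^{-4d}|Z_0|/\Delta$. Let $\mathcal L$ be a list of at most $4D-d$ chosen splits whose cores contain $Z$. Then there is a chain in $Z$ of length at least $\min\{T^2,(3/2)^d\}$ whose columns pass no split in $\mathcal L$.
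\end{claim}

We use induction on $d$. For $d=0$, our supposition gives a column of $S$ that is live on $Z$ and passes no split in $\mathcal L$. This yields a chain of length one.

For $d\ge1$, consider the split chosen for $Z$. Apply the induction hypothesis to its core, with this split added to $\mathcal L$, and keep at most $T^2$ terms of the resulting chain. Each of their columns fails one of the two tests. Keep only the terms that fail a common test $(Y,j)$, chosen so that at least half of the terms remain.

Remove from $Y$ the set $\Gamma_j(f)$ for every remaining column $f$. This removes at most $T^2\eta|Y|=|Y|/2$ rows, so the set $Y'$ that is left has size at least $\eta^4|Z|$. Apply the induction hypothesis to $Y'$ and $\mathcal L$. Append the second chain to the first, and give color $j$ to all pairs that have one term in each.

The first property holds by the choice of $Y'$. For the second, suppose that the two parts of a subsequence contain monochromatic subsequences of lengths $a_1,a_2$ and $b_1,b_2$. If $j=1$, say, we obtain lengths $a_1+b_1$ and $\max\{a_2,b_2\}$, whose product is at least $a_1a_2+b_1b_2$. The new chain has length at least $\frac32\min\{T^2,(3/2)^{d-1}\}$. This proves the claim.

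Now take $d=4D$, $Z=Z_0$ and $\mathcal L$ empty. Since $(3/2)^4>4$, we get a chain of length at least $T^2$. It has a monochromatic subsequence of length $T$, and this gives a staircase of length $T$, contrary to Lemma~\ref{lem:stair}.
\end{proof}

\begin{lemma}\label{lem:Z1}
There are a set $Z_1\subseteq R$ with $|Z_1|\ge|R|/\Delta$, and a set $L$ of at most $4D$ columns, with the following property. For every column $f\in S_2$ that is live on $Z_1$ there are $z\in L$ and a row $y\in\Gamma_2(f)$ such that $f$ and $z$ agree on $\{p,y\}$ for all $p\in\Gamma_1(f)\cap Z_1$.
\end{lemma}

\begin{proof}
We choose a split of each nonempty $Z\subseteq R$. If no column of $S_2$ passes the trivial split, choose that one. Otherwise let $z$ be a column that passes it. Take the core $W=\Gamma_2(z)\cap Z$, and let both tests be $(\Gamma_1(z)\cap Z,\,2)$.

A column $f$ that passes this split has a row $y\in\Gamma_2(f)\cap\Gamma_1(z)$. By Lemma~\ref{lem:cross}(b), it agrees with $z$ on $\{p,y\}$ for every $p\in\Gamma_1(f)\cap W$. Now apply Lemma~\ref{lem:rec} with $S=S_2$ and $Z_0=R$. Let $L$ consist of the columns $z$ of the resulting nontrivial splits.
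\end{proof}

\begin{lemma}
The corank $c$ equals $1$.
\end{lemma}

\begin{proof}
Suppose that $c\ge2$. By \eqref{eq:rows} and Lemma~\ref{lem:Z1}, every column of $S_2$ that is live on $Z_1$ lies in $\cl_3(B+z)$ for some $z\in L$. So the complement of
\[
\cl_1(B\setminus Z_1)\cup\cl_2(B\setminus Z_1)\cup\cl_3(B)\cup\bigcup_{z\in L}\cl_3(B+z)
\]
is a simple set disjoint from $S_2$.

Each set $B+z$ has rank less than $k$ in $M_3$. Let $F_z$ be the flat that Lemma~\ref{lem:light} gives for it. Let $U$ be the complement of the union of $\cl_1(B\setminus Z_1)$, $\cl_2(B\setminus Z_1)$, $F$ and the flats $F_z$. Then $|U|\le n/k^{20}+2k(4D+1)$, and $U$ contains all but at most $4Dh$ rows of $Z_1$. By Lemma~\ref{lem:excl}, $B$ is compressible.
\end{proof}

\section{Stuck Sets of Corank One}\label{sec:one}

The set $B$ now contains a single circuit of $M_3$, and all rows belong to it. Hence $B-p+f$ is a basis of $M_3$ for every row $p$ and every column $f$. In particular, any two columns agree on any single row.

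Suppose that $f$ and $g$ agree on $P$ and on $P'$, and that $p\in P\cap P'$. Applying Fact~\ref{fact:basis}(a) to the basis $B-p+f$ shows that they agree on $P\cup P'$. Consequently, the maximal sets on which $f$ and $g$ agree partition $R$. We call them the \emph{blocks} of $f$ and $g$.

For $A\subseteq B$, call an element $u$ \emph{thin over $A$} if $u\notin F$ and $|\cl_3(A+u)\setminus F|<2k$. A decoder that knows $A$ can recognize these elements. We use two observations.
\begin{itemize}
\item[(T1)] Every row is thin over $A$. This follows from \eqref{eq:F}.
\item[(T2)] A flat of $M_3$ that contains $A$ and has rank at most $r_3(A)+1$ contains fewer than $2k$ columns that are thin over $A$. Indeed, if it contains such a column $u$, then it equals $\cl_3(A+u)$.
\end{itemize}

\subsection{Clean Sets}

A nonempty set of rows $Z$ is \emph{clean} if any two columns of $S_1$ either agree on $Z$, or have no block that contains at least $(1-\eta)|Z|$ rows of $Z$.

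\begin{lemma}\label{lem:clean}
Every nonempty $Z\subseteq Z_1$ has a clean subset of size at least $|Z|/2$.
\end{lemma}

\begin{proof}
Suppose not, and put $t=T^2$ and $Z^0=Z$. For $a=1,\dots,t$, the set $Z^{a-1}$ has size at least $(1-\eta)^t|Z|\ge|Z|/2$, so it is not clean. Take columns $f_a,g_a\in S_1$ with a block that contains at least a $1-\eta$ fraction of $Z^{a-1}$, but not all of it. Let $Z^a$ be the part of $Z^{a-1}$ in this block, and choose $p_a\in Z^{a-1}\setminus Z^a$. Finally choose $p_0\in Z^t$.

We show how to decode $X=\{p_1,\dots,p_t\}$ in this order. The advice names $p_0$. When it reaches $p_a$, the decoder knows the independent set
\[
B_a=B\setminus\{p_0,p_a,p_{a+1},\dots,p_t\}.
\]
The columns $f_a$ and $g_a$ agree on $\{p_0,p_{a+1},\dots,p_t\}$ but not on $\{p_0,p_a\}$. So $g_a$ lies in $\cl_3(B_a+p_a+f_a)$ but not in $\cl_3(B_a+f_a)$. By the exchange property, $p_a$ lies in the flat $\Lambda_a=\cl_3(B_a+f_a+g_a)$, whose rank is $|B_a|+2$.

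Call $a$ \emph{exceptional} if for some column $f\in S_2$ the set $\Gamma_1(f)$ contains $p_a$ but no $p_b$ with $b>a$. The exceptional indices form a staircase, so there are fewer than $T$ of them. The advice marks them and names their rows directly, using $O(t)$ bits in total.

Now let $a$ be an index that is not exceptional. Let $U_a$ be the set of elements of $\Lambda_a\setminus\cl_2(B\setminus X)$ that are thin over $B_a$. By (T1), $p_a\in U_a$. For $b>a$ and $z\in L$, put $H_{b,z}=\cl_3(B-p_a-p_b+z)$. This flat contains $B_a$. It misses $p_a$, because $B-p_b+z$ is a basis. Hence $H_{b,z}\cap\Lambda_a$ has rank at most $|B_a|+1$, and by (T2) it contains fewer than $2k$ columns of $U_a$.

Consider a column $f\in S_2$ that lies outside both $\cl_1(B-p_a)$ and $\cl_2(B\setminus X)$. It is live on $Z_1$. As $a$ is not exceptional, $\Gamma_1(f)$ contains some $p_b$ with $b>a$. By Lemma~\ref{lem:Z1}, $p_a$ and $p_b$ lie in one block of $f$ and some $z\in L$. That is, $f\in H_{b,z}$. Therefore the complement of
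\[
\cl_1(B-p_a)\cup\cl_2(B\setminus X)\cup\cl_3(B)\cup\bigcup_{b>a,\;z\in L}H_{b,z}
\]
is a simple set disjoint from $S_2$. Together with \eqref{eq:F}, this gives
\[
|U_a\setminus\cl_1(B-p_a)|\le n/k^{20}+2k(4Dt+1)\le2n/k^{20}.
\]
By Lemma~\ref{lem:list}, $p_a$ is on a list of size at most $2n/k^{19}$ that is computed from $U_a$. The advice gives $f_a$, $g_a$ and the position of $p_a$ on this list. There are at most $2n/k^7$ options, so $B$ is compressible.
\end{proof}

\subsection{Few Classes on Each Pair of Rows}

We apply the recursion a second time, now using moves that exchange three elements.

\begin{lemma}\label{lem:Z2}
There is $Z_2\subseteq Z_1$ with $|Z_2|\ge|Z_1|/\Delta$ such that the following holds for any two distinct rows $e,e'\in Z_2$. The columns of $S_1$ that are live on $Z_2$ fall into at most $q=T^5$ classes under agreement on $\{e,e'\}$.
\end{lemma}

\begin{proof}
Let $Z\subseteq Z_1$ with $|Z|\ge|Z_1|/\Delta$. We construct a split of $Z$ such that, for any two rows of its core, the columns of $S_1$ that pass fall into at most $q/(4D)$ classes. The lemma then follows from Lemma~\ref{lem:rec} with $S=S_1$ and $Z_0=Z_1$.

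If no column of $S_1$ passes the trivial split, we use that split. Otherwise let $z\in S_1$ pass it. Choose disjoint sets $W,Y'\subseteq\Gamma_1(z)\cap Z$, each of size at least $\eta|Z|/3$. By Lemma~\ref{lem:clean}, choose a clean set $Y\subseteq\Gamma_2(z)\cap Z$ of size at least $\eta|Z|/2$.

Suppose first that every column of $S_1$ that is $2$-dense on $W$ and $1$-dense on $Y'$ agrees with $z$ on $Y$. Then we use the core $Y$ and the tests $(W,2)$ and $(Y',1)$. The columns that pass form at most one class.

Otherwise let $z'\in S_1$ be $2$-dense on $W$ and $1$-dense on $Y'$, and not agree with $z$ on $Y$. Put $W_*=W\cap\Gamma_2(z')$ and $Y''=Y'\cap\Gamma_1(z')$. We choose $Y_*\subseteq Y$ and $Y'_*\subseteq Y''$ so that no block of $z$ and $z'$ meets both.
\begin{itemize}
\item If one block contains a third of $Y''$, let $Y'_*$ be the part of $Y''$ inside it and $Y_*$ the part of $Y$ outside it. Since $Y$ is clean, $|Y_*|\ge\eta|Y|$.
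\item Otherwise divide the blocks into two groups, each containing at least a third of $Y''$. Let $Y_*$ be the part of $Y$ in a group that contains at least half of $Y$. Let $Y'_*$ be the part of $Y''$ in the other group.
\end{itemize}
Each of $W_*,Y_*,Y'_*$ has size at least $\eta^3|Z|$. We use the core $W_*$ and the tests $(Y_*,1)$ and $(Y'_*,2)$.

Say that a pair $(y,y')\in Y_*\times Y'_*$ \emph{fits} a column $f$ if $y\in\Gamma_1(f)$ and $y'\in\Gamma_2(f)$. The \emph{type} of $f$ at a row $p$ is $j$ if $p\in\Gamma_j(f)$, and $0$ if $p$ is in neither set.

\begin{claim}
If $(y,y')$ fits both $f$ and $g$, and these columns have the same type at a row $p\in W_*$, then they agree on $\{p,y\}$.
\end{claim}

The rows $p,y,y'$ are distinct. With $\ast$ denoting an unknown type, the types are as follows.
\[
\begin{array}{c|ccc}
 & p & y & y'\\ \hline
z & 1 & 2 & 1\\
z' & 2 & \ast & 1\\
f,\,g & \tau & 1 & 2
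\end{array}
\]
By Lemma~\ref{lem:cross}(b), both $f$ and $g$ agree with $z$ on $\{y,y'\}$, and so they agree with each other there. If $\tau=2$, then both agree with $z$ on $\{p,y\}$. If $\tau=1$, then both agree with $z'$ on $\{p,y'\}$, so $p,y',y$ lie in one block of $f$ and $g$. The claim follows in these two cases.

Let $\tau=0$, and consider replacing $p,y,y'$ by $z,z',f$. In $M_1$ the only perfect matching is $\{pz,\,yf,\,y'z'\}$. In $M_2$ the only one is $\{pz',\,yz,\,y'f\}$. By Fact~\ref{fact:basis}(b), the new set is a basis of $M_1$ and $M_2$. As $B$ is stuck, $\{z,z',f\}$ is dependent in the rank-three matroid $M_3/(B-p-y-y')$. The same holds for $\{z,z',g\}$.

We work in this matroid. The set $\{p,z,z'\}$ is a basis, since $z$ and $z'$ do not agree on $\{y,y'\}$. So $f$ and $g$ lie on the line $\cl(\{z,z'\})$, which misses $p$. Also $g$ lies on the line $\cl(\{p,f\})$, since $f$ and $g$ agree on $\{y,y'\}$. These two lines are distinct and meet in $\cl(\{f\})$. Hence $f$ and $g$ agree on $\{p,y,y'\}$, which proves the claim.

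A column that passes the split is fitted by more than an $\eta^2$ fraction of the pairs. By random sampling, there is a set $\Pi$ of at most $\eta^{-2}\ln|S_1|+1$ pairs that contains a fitting pair for every column of $S_1$ that passes. Label each such column by one fitting pair in $\Pi$.

Let $e,e'\in W_*$. By the claim, two columns with the same label $(y,y')$ and the same types at $e$ and $e'$ agree on $\{e,y\}$ and on $\{e',y\}$. So they agree on $\{e,e'\}$. The number of classes is therefore at most $9|\Pi|=O(T^4D^2)$, which is less than $q/(4D)$.
\end{proof}

\subsection{The Variance Argument}

By Lemma~\ref{lem:clean}, fix a clean set $Z\subseteq Z_2$ with $|Z|\ge|R|/(2\Delta^2)\ge T^{30}$. Let $G$ be the set of columns of $S_1$ that are live on $Z$. Let $M'=M_3/(B\setminus Z)$, with rank function $r'$ and local connectivity $\sqcap$.

\begin{lemma}\label{lem:sep}
Let $e,e'\in Z$ be distinct, and let $C$ be a class of $G$ under agreement on $\{e,e'\}$. Then $\sqcap(C,G\setminus C)\le2qT$.
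\end{lemma}

\begin{proof}
Put $B_0=B-e-e'$ and $Z'=Z-e-e'$. Each class $A$ determines a hyperplane $H_A=\cl_3(B_0\cup A)$, and two different classes give hyperplanes that meet in $\cl_3(B_0)$. For $P\subseteq Z'$ define
\[
\rho_A(P)=r_3\big((B_0\setminus P)\cup A\big)-|B_0\setminus P|-1 .
\]
This is the rank of $P$ in the dual of $(M_3/A)|B_0$. The set $P$ is independent in this dual exactly when $(B_0\setminus P)\cup A$ spans $H_A$.

Let $A\ne C$ be a class. Suppose that some $X\subseteq Z'$ of size $T$ is independent for both $\rho_C$ and $\rho_A$. Then each of $H_C$ and $H_A$ is spanned by $B_0\setminus X$ together with $T+1$ columns of $S_1$. Given $B\setminus X$, the rows $e,e'$ and these columns, a decoder computes $(H_C\cap H_A)\setminus F=\cl_3(B_0)\setminus F$. This set contains $X$, and by \eqref{eq:F} it has fewer than $2k$ elements. The advice has at most $14T\log k$ bits, so $B$ would be compressible.

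Hence a maximal subset of $Z'$ that is independent for both $\rho_C$ and $\rho_A$ has size less than $T$. It spans each row of $Z'$ in one of these two matroids. So we can write $Z'=P_A\cup Q_A$ with $\rho_C(P_A)<T$ and $\rho_A(Q_A)<T$.

Let $P$ be the union of the sets $P_A$ over all classes $A\ne C$, and let $Q=Z'\setminus P$. There are at most $q$ classes by Lemma~\ref{lem:Z2}. So $\rho_C(P)<qT$, and $\rho_A(Q)<T$ for each $A\ne C$. Since $B_0\setminus P=(B\setminus Z)\cup Q$ and $B_0\setminus Q=(B\setminus Z)\cup P$, submodularity gives
\[
r'(C\cup Q)\le|Q|+qT,\qquad r'\big((G\setminus C)\cup P\big)\le|P|+qT .
\]
The set $P\cup Q$ is independent in $M'$. Therefore
\[
\sqcap(C,G\setminus C)\le\sqcap\big(C\cup Q,\,(G\setminus C)\cup P\big)\le2qT. \qedhere
\]
\end{proof}

Fix a basis $V$ of $M'|G$. Let $G'$ be the set of columns of $G$ that agree on $Z$ with no member of $V$, and let $I$ be a maximal $M'$-independent subset of $G'$.

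\begin{lemma}\label{lem:I}
We have $|I|\le T^{22}$.
\end{lemma}

\begin{proof}
For $J\subseteq I$, extend $J$ to a basis $V(J)$ of $M'|G$ by greedily adding elements of $V$ in a fixed order. Let $f\in I$. An element of $V$ that is skipped for $J-f$ is also skipped for $J+f$. Hence
\[
V(J+f)=V(J-f)+f-v(f,J)
\]
for a single element $v(f,J)\in V$.

Let $J\subseteq I$ be uniformly random. For distinct $e,e'\in Z$, put
\[
\theta_f(e,e')=\Pr_J\big[f\text{ and }v(f,J)\text{ do not agree on }\{e,e'\}\big].
\]
Fix $e,e'$ and a class $C$ under agreement on $\{e,e'\}$, and let $\Phi(J)=|V(J)\cap C|$. Since $V(J)$ is a basis of $M'|G$, we have
\[
r'(G)-r'(G\setminus C)\le\Phi(J)\le r'(C).
\]
By Lemma~\ref{lem:sep}, this interval has length at most $2qT$. For $f\in I\cap C$, the expectation of $\Phi(J+f)-\Phi(J-f)$ equals $\theta_f(e,e')$. Applying Fact~\ref{fact:var} and summing over the classes, we obtain
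\begin{equation}\label{eq:up}
\sum_{f\in I}\theta_f(e,e')^2\le q\,(2qT)^2 .
\end{equation}

On the other hand, $f\in I$ and $v(f,J)$ never agree on $Z$. Since $Z$ is clean, a uniformly random pair of distinct rows $e,e'\in Z$ lies in two different blocks of these columns with probability at least $\eta$. So the average of $\theta_f(e,e')$ over all pairs is at least $\eta$, and the average of its square is at least $\eta^2$. Averaging \eqref{eq:up} gives $\eta^2|I|\le4q^3T^2$. Thus $|I|\le16T^{21}\le T^{22}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stuck}]
Let $H=\cl_3((B\setminus Z)\cup I)$. Every column of $G$ lies in $H$ or in $\cl_3((B\setminus Z)+v)$ for some $v\in V$. So the complement of
\[
\cl_1(B\setminus Z)\cup\cl_2(B\setminus Z)\cup\cl_3(B)\cup H\cup\bigcup_{v\in V}\cl_3((B\setminus Z)+v)
\]
is a simple set disjoint from $S_1$.

Let $U$ be the set of elements outside $\cl_1(B\setminus Z)\cup\cl_2(B\setminus Z)\cup H$ that are thin over $B\setminus Z$. By Lemma~\ref{lem:net}, (T2) and \eqref{eq:F},
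\[
|U|\le n/k^3+2k(|V|+1)\le n/k^2 .
\]
By (T1), $U$ contains $Z\setminus H$. Every proper subset of $Z$ is independent in $M'$, so $|Z\cap H|\le|I|\le T^{22}$. A decoder can compute $U$ from $B\setminus Z$ and descriptions of $F$ and $I$, which take at most $|Z|$ bits. By Lemma~\ref{lem:excl}, $B$ is compressible, contrary to our choice of $B$.

Thus every stuck set is compressible, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

We have shown that the optimal query savings for $3$-MI lie between $2^{\Omega(\sqrt{\log n})}$ and the bound $O(\sqrt n\log n)$ of \cite{DKS24}. Several questions remain.

\paragraph{Polynomial Savings}
Can the savings be raised to $n^{\Omega(1)}$? The only superpolynomial loss in our proof is the factor $\Delta$ in Lemma~\ref{lem:rec}. Longer moves may yield larger splits, but we do not know how to control the third matroid along them.

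\paragraph{Running Time}
Algorithm 1 is slow only because Step 3 scans all $k$-sets. A procedure that lists the first members of $\mathcal C$ within a comparable budget would turn Theorem~\ref{thm:main} into a bound on time.

\paragraph{Parameterized Bounds}
The parameterized lower bound of \cite{DKS24} is deduced from the lower bound in terms of $n$. Their reduction turns a running time $g(k)\poly(n)$, where $k$ is now the rank, into savings $\max_t\big(t\log\frac n{4t}-\log g(t)\big)$. For $g(k)=2^{Ck\log^2k}$ this is at most $2^{\sqrt{(\log n)/C}}\log n$. By Theorem~\ref{thm:main}, no query lower bound contradicts such savings when $C$ is a large constant. So this route cannot show that the bound $2^{O(k^2)}$ of \cite{HW23} is optimal for three matroids. Whether it is optimal remains open.

\paragraph{More Matroids}
Lemma~\ref{lem:stair} uses the fact that only two matroids restrict the single exchanges of a stuck set. With four or more matroids, one would need triangular patterns in several exchange graphs on the same rows. Does Theorem~\ref{thm:main} extend to every fixed number of matroids?

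\begin{thebibliography}{HKKT26}

\bibitem[BPP15]{BPP15}
N.~Bansal, R.~A. Pendavingh and J.~G. van der Pol.
On the number of matroids.
\emph{Combinatorica}, 35(3), 2015.

\bibitem[DKS24]{DKS24}
I.~Doron-Arad, A.~Kulik and H.~Shachnai.
You (almost) can't beat brute force for 3-matroid intersection.
arXiv:2412.02217, 2024.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\bibitem[EH89]{EH89}
P.~Erd\H{o}s and A.~Hajnal.
Ramsey-type theorems.
\emph{Discrete Applied Mathematics}, 25, 1989.

\bibitem[EKW24]{EKW24}
E.~Eiben, T.~Koana and M.~Wahlstr\"om.
Determinantal sieving.
In \emph{Proceedings of SODA}, 2024.

\bibitem[FGLS19]{FGLS19}
F.~V. Fomin, S.~Gaspers, D.~Lokshtanov and S.~Saurabh.
Exact algorithms via monotone local search.
\emph{Journal of the ACM}, 66(2), 2019.

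\bibitem[HKKT26]{HKKT26}
C.-C. Huang, N.~Kakimura, Y.~Kobayashi and T.~Terao.
Polynomial kernels with reachability for weighted $d$-matroid intersection.
arXiv:2603.17345, 2026.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl.
$\varepsilon$-nets and simplex range queries.
\emph{Discrete \& Computational Geometry}, 2, 1987.

\bibitem[HW23]{HW23}
C.-C. Huang and J.~Ward.
FPT-algorithms for the $\ell$-matchoid problem with a coverage objective.
\emph{SIAM Journal on Discrete Mathematics}, 37(2), 2023.

\bibitem[OD14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}
\end{document}
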